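\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\def\R{{\bf R}}
\def\Z{{\bf Z}}
\def\N{{\bf N}}
\def\Q{{\bf Q}}
\def\Sg{\Sigma}
\def\ep{\epsilon}
\def\cH{{\cal H}}
\def\cT{{\cal T}}
\def\hb{\hfill$\blacksquare$}

\title{A short proof of the existence of four closed\\ characteristics on compact convex\\ hypersurfaces in $\R^8$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
{\it We give a short proof of W. Wang's theorem that a $C^3$ compact convex
hypersurface in $\R^8$ carries at least four geometrically distinct closed
characteristics. If there were only three, an iterate of the shortest one would
realize a minimax value out of its proper order. The proof uses classical Morse
theory and Long's iteration formula. It needs neither the case analysis of the
original proof nor Floer homology and Smith theory.}
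\end{abstract}

{\bf Running title}: Four closed characteristics in $\R^8$

\section{Introduction and main results}

Let $\cH(2n)$ be the class of $C^3$ hypersurfaces $\Sg\subset\R^{2n}$ that bound a
compact strictly convex neighborhood of the origin. As usual in this subject, strict
convexity includes non-vanishing Gaussian curvature (cf. \S1.1 of \cite{LoZ}). Let $J$
be the standard symplectic matrix, and scale the outer normal $N_\Sg$ so that
$N_\Sg(y)\cdot y=1$. A {\it closed characteristic} of period $\tau=\tau(y)>0$ is a
curve $y:\R/\tau\Z\to\Sg$ with
\begin{equation}\dot y=JN_\Sg(y).\end{equation}
We identify curves that differ by a time shift. We call $y$ {\it prime} if $\tau$ is
its minimal period, and write $y^m$ for its $m$-th iterate, of period $m\tau$. The
prime closed characteristics have pairwise different images, that is, they are
{\it geometrically distinct}. They form a set $\cT(\Sg)$.

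A weakly non-resonant ellipsoid has exactly $n$ prime closed characteristics. This
suggested the conjecture (cf. \cite{Eke})
\begin{equation}{}^\#\cT(\Sg)\ge n\qquad\text{for all }\Sg\in\cH(2n).\label{conj}\end{equation}
Rabinowitz \cite{Rab} and Weinstein \cite{Wei} found one closed characteristic in
1978. For $n\ge2$, Ekeland--Lassoued \cite{EkL}, Ekeland--Hofer \cite{EkH} and Szulkin
\cite{Szu} found a second in 1987--1988. In 2002, Long and Zhu \cite{LoZ} obtained the
lower bound $[n/2]+1$. Wang, Hu and Long \cite{WHL} settled the case $n=3$ in 2007,
and Wang \cite{Wan2} the case $n=4$ in 2013. In 2024, \c{C}ineli, Ginzburg and G\"urel
\cite{CGG} proved the bound $n$ in all dimensions for smooth dynamically convex
hypersurfaces. Our purpose is to give a simpler proof of Wang's result.

\medskip
{\bf Theorem 1.1.} {\it Every $\Sg\in\cH(8)$ satisfies ${}^\#\cT(\Sg)\ge4$.}
\medskip

Both earlier proofs are long. The one in \cite{Wan2} splits into seven lemmas
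according to the normal form of a degenerate orbit. The hardest of these determines
the critical modules of whole families of iterates, and then solves a list of
congruences by Kronecker's equidistribution theorem. The one in \cite{CGG}, which
yields much more, first shows that filtered symplectic homology has rank one at every
positive level. This takes a bound on the lengths of bars and the Floer-theoretic
Smith inequality in positive characteristic. Our proof is specific to $n=4$ and
needs none of these steps. Its inputs are the general facts on critical modules and
indices recalled in Sections 2 and 3, all of which predate \cite{Wan2}.

Here is an outline. Suppose that ${}^\#\cT(\Sg)\le3$. Minimax theory provides closed
characteristics $z_0,z_1,\dots$ of strictly increasing periods, where $z_k$ has a
nonzero critical module in degree $2k$.

(i) At a common index jump $(T,m_1,m_2,m_3)$, the orbits $z_{T-3},z_{T-2},z_{T-1}$
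are iterates $y_3^{m_3},y_2^{m_2},y_1^{m_1}$ of three different prime orbits. A second
jump reverses this order.

(ii) It follows that $z_{T-4}=y_2^{m_2-1}$, that the critical modules of each $y_j$
lie in one even degree, and that we may take $y_1$ to be a shortest orbit.

(iii) The Morse inequalities then force $z_{T-5}=y_1^{m_1-1}$. But this orbit is
longer than $z_{T-4}$, since $y_1^{m_1}$ is longer than $y_2^{m_2}$ and $y_1$ is no
longer than $y_2$.

Common index jumps are due to Long and Zhu \cite{LoZ}. Pairs of opposite jumps also
go back to \cite{LoZ}; see \cite{DLW} for later use. We take three ideas from
\cite{Wan2}: reversing the order (Proposition 4.5 there), locating $z_{T-4}$, and
deducing two irrational rotations from the reversal (Claim 2 in Lemma 5.6 there).
Lemma 4.3 below goes back to \cite{EkH}, and its proof follows the idea of Theorem 6.4
of \cite{GiG}. Everything we need from this list is proved here. The main new point
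is (iii), which makes the case analysis unnecessary. An iterate just below a jump is
used in a similar way in the final count of \cite{CGG}. There the rank-one theorem
shows that all homologically visible orbits are ordered alike by degree and by period.
We need this for a single orbit, and get it from the vanishing of two Morse numbers.

Section 4 establishes (i), and Section 5 carries out (ii) and (iii). We write $\N$ for
the positive integers. For $a\in\R$, the symbols $[a]$, $E(a)$, $\{a\}$ and $\|a\|$
denote its floor, its ceiling, its fractional part and its distance to $\Z$. Homology
has rational coefficients.

\section{Critical point theory for closed characteristics}

From now on, $\Sg\in\cH(8)$ has only finitely many prime closed characteristics
$y_1,\dots,y_q$, with periods $\tau_1,\dots,\tau_q$. Otherwise there is nothing to
prove.

A closed characteristic $z$, prime or not, corresponds to a critical circle of the
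Clarke--Ekeland dual action functional $\Psi_a$ of \cite{WHL}, for any large $a$. Let
$i(z)\ge0$ and $\nu(z)\ge1$ be the Morse index and the nullity of this circle. Let
$C_k(z)$ be its $S^1$-critical module, or equivariant local homology, in degree $k$.
These do not depend on $a$. Put
\[ i^-(z)=i(z),\qquad i^+(z)=i(z)+\nu(z)-1. \]
For prime $y$, the group $\Z_m$ acts on the local homology of $\Psi_a$ restricted to a
Gromoll--Meyer characteristic manifold at $y^m$ (cf. \cite{GrM}). Let
$\kappa_{s,\pm1}(y^m)$ be the dimension of the $(\pm1)$-eigenspace of the generator in
degree $s$.

\medskip
{\bf Proposition 2.1.} (Proposition 3.10 and Lemma 3.12 of \cite{WHL}; Propositions
2.3 and 2.6 of \cite{Wan1}) {\it Let $y$ be prime and $z=y^m$.

(i) $\dim C_{i(z)+s}(z)=\kappa_{s,\beta}(z)$ for all $s$, where
$\beta=(-1)^{i(z)-i(y)}$.

(ii) $C_k(z)=0$ unless $i^-(z)\le k\le i^+(z)$. If $C_{i^+(z)}(z)\ne0$, then
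$C_k(z)=0$ for all $k\ne i^+(z)$.

(iii) If $\nu(y)=1$, then $C_{i(y)}(y)\cong\Q$.

(iv) If $l\,|\,m$ and $\nu(y^l)=\nu(y^m)$, then
$\kappa_{s,\pm1}(y^l)=\kappa_{s,\pm1}(y^m)$ for all $s$.}

\medskip
{\bf Proposition 2.2.} (Theorem 1.6 of \cite{LoZ}; Propositions 3.5 and 3.6 of
\cite{Wan1}) {\it There are closed characteristics $z_0,z_1,\dots$ such that
\begin{equation} C_{2k}(z_k)\ne0,\qquad \tau(z_k)<\tau(z_{k+1})\qquad\text{for all }k\ge0,
\label{carrier}\end{equation}
and $\tau(z_0)=\min_j\tau_j$.}
\medskip

The sources state this in terms of the Ekeland--Hofer minimax values
$\inf\Phi=c_1<c_2<\cdots$. Here $\Phi$ is the dual action functional of the
$\alpha$-homogeneous Hamiltonian equal to $1$ on $\Sg$, with $1<\alpha<2$, and $z_k$
lies at the level $c_{k+1}$. The critical value of an orbit of period $\tau$ is
$-(1-\frac\alpha2)(\alpha/\tau)^{\alpha/(2-\alpha)}$. It increases strictly with
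$\tau$, which gives the form above. We fix such a sequence $(z_k)$.

\medskip
{\bf Proposition 2.3.} (Morse inequalities; Theorem 2.8 of \cite{Wan1}) {\it Let
$M_k=\sum_{j,m}\dim C_k(y_j^m)$. Let $b_k=1$ for even $k\ge0$, and $b_k=0$ otherwise.
Then each $M_k$ is finite, and $Q_k=\sum_{s\le k}(-1)^{k-s}(M_s-b_s)\ge0$ for all $k$.}
\medskip

Since $M_k-b_k=Q_k+Q_{k-1}$, we obtain, for $k\ge0$,
\begin{equation} M_{2k-1}=M_{2k+1}=0\quad\Longrightarrow\quad M_{2k}=1.\label{gap}\end{equation}

\medskip
{\bf Definition 2.4.} {\it A closed characteristic $z$ is a {\bf peak} if $i^+(z)$ is
even and $C_{i^+(z)}(z)\ne0$.}
\medskip

By Proposition 2.1(ii), a peak has no nonzero critical module in any other degree. In
particular it has none in odd degrees.

\medskip
{\bf Lemma 2.5.} {\it Let $y$ be prime, $l\,|\,m$ and $\nu(y^l)=\nu(y^m)$.

(i) If $m-l$ is even, then $y^l$ is a peak if and only if $y^m$ is.

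(ii) If $l=1$ and $y^m$ is a peak, then $y$ is a peak.}
\medskip

{\bf Proof.} Let $d=i(y^m)-i(y^l)=i^+(y^m)-i^+(y^l)$. If $d$ is even, then
$C_{k+d}(y^m)\cong C_k(y^l)$ for all $k$ by Proposition 2.1(i) and (iv). So it suffices
to show that $d$ is even. In (i) this holds because $i(y^{s+2})-i(y^s)$ is always even
(Theorem 9.3.4 of \cite{Lon2}, or (\ref{long}) below). In (ii), an odd $d$ would give
$\dim C_{i(y^m)+s}(y^m)=\kappa_{s,-1}(y)$ for all $s$. This is zero because $\Z_1$ is
trivial, so $y^m$ would not be a peak. \hb

\section{Index iteration theory for closed characteristics}

Let $y$ be prime, and let $\hat i(y)=\lim_{m\to\infty} i(y^m)/m$ be its mean index. We
set $\hat i(y^m)=m\hat i(y)$. The Maslov-type index of $y^m$ is $i(y,m)=i(y^m)+4$
(Lemmas 1.1 and 1.2 of \cite{LoZ}). By Lemma 1.3 of \cite{LoZ} and Theorem 1.8.10 of
\cite{Lon2}, the monodromy matrix of $y$ has a normal form, within its homotopy
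component, which is a symplectic direct sum
\begin{equation} N_1(1,1)\diamond B_1\diamond\cdots\diamond B_h.\label{nf}\end{equation}
We call $B_1,\dots,B_h$ the {\it blocks} of $y$. The first factor is not counted as a
block, so the sizes of the blocks add up to $6$. There are four kinds:
\begin{itemize}
\item $N_1(\lambda,b)=\left(\begin{smallmatrix}\lambda&b\\0&\lambda\end{smallmatrix}\right)$
with $\lambda=\pm1$ and $b\in\{0,\pm1\}$, called {\it unipotent} if $\lambda=1$;
\item a plane rotation $R(2\pi\theta)$ with $\theta\in(0,1)\setminus\{\frac12\}$;
\item a $4\times4$ matrix $N_2(\omega,b)$, of trivial or non-trivial type, whose
eigenvalues $\omega,\bar\omega$ are non-real and of modulus one;
\item a {\it hyperbolic} matrix, which has no eigenvalue of modulus one.
\end{itemize}
Let $p(y)$ be the number of blocks $N_1(1,-1)$. Let $r(y)$ be the number of
{\it irrational rotations}, that is, of blocks $R(2\pi\theta)$ with $\theta\notin\Q$.

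For a block $B$ and $m\in\N$, define the pair $(e_B^-(m),e_B^+(m))$ by the following
table.
\[
\begin{array}{l|c|c}
B& \text{if }1\in\sigma(B^m)& \text{if }1\notin\sigma(B^m)\\ \hline
N_1(\lambda,b),\ \lambda b=1&(-1,0)&(0,0)\\
N_1(\lambda,0)&(-1,1)&(0,0)\\
N_1(\lambda,b),\ \lambda b=-1&(0,1)&(0,0)\\
R(2\pi\theta)&(-1,1)&(1-2\{m\theta\},\,1-2\{m\theta\})\\
N_2(\omega,b)\text{ non-trivial}&(-2,0)&(0,0)\\
N_2(\omega,b)\text{ trivial}&(0,2)&(0,0)\\
\text{hyperbolic}&\text{does not occur}&(0,0)
\end{array}
\]

\medskip
{\bf Theorem 3.1.} (Long \cite{Lon1}; Theorem 8.3.1 and Corollary 8.3.2 of
\cite{Lon2}) {\it For prime $y$ and $m\in\N$,
\begin{equation} i^\pm(y^m)=m\hat i(y)-5+\sum_B e_B^\pm(m),\label{iter}\end{equation}
where $B$ runs over the blocks of $y$. If no block is hyperbolic, then
\begin{equation} i(y)\equiv p(y)\pmod 2.\label{parity}\end{equation}}

We explain how to read this off from the sources. Long's formulae say that
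$\hat i(y)-2\sum\theta$ is an integer, the sum being over the rotation blocks, and that
\begin{equation}
\begin{split}
i(y,m)={}&m\hat i(y)+\sum_{R(2\pi\theta)}\bigl(2E(m\theta)-2m\theta-1\bigr)-p_--p_0\\
&-\tfrac{1+(-1)^m}{2}(q_0+q_+)-2\,{}^\#\{\text{non-trivial }N_2(\omega,b):\omega^m=1\}.
\end{split}\label{long}
\end{equation}
Here $p_-,p_0,q_0,q_+$ count the factors $N_1(1,1)$, $I_2$, $-I_2$, $N_1(-1,-1)$ of
(\ref{nf}), the first factor included. This is (\ref{iter}) for $i^-$. The formula
$\nu(y^m)-1=\sum_B\dim\ker(B^m-I)$ then gives it for $i^+$. In the absence of a
hyperbolic block, the factors $N_1(1,-1)$ and $N_2(\omega,b)$ contribute even numbers
to $i(y,1)$, and all other factors contribute odd numbers. As (\ref{nf}) then has an
even number of $2\times2$ factors, (\ref{parity}) follows.

The entries of the table are bounded in absolute value by half the size of the block.
Hence
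\begin{equation} |i^\pm(y^m)-m\hat i(y)+5|\le3,\label{bound}\end{equation}
and $3$ may be replaced by $2$ if $y$ has a hyperbolic block.

\medskip
{\bf Theorem 3.2.} (Theorem 2.3 of \cite{LoZ}) {\it For prime $y$ and $m\in\N$, we
have $i(y^{m+1})-i(y^m)-\nu(y^m)\ge i(y)+1$. In particular $\hat i(y)\ge2$, and}
\begin{equation} i^-(y^{m+1})\ge i^+(y^m)+2.\label{mono}\end{equation}

\section{Reversing the order of closed characteristics in a common index jump}

Fix an even $K\in\N$ such that $\omega^K=1$ for every root of unity $\omega$ that is an
eigenvalue of a block of some $y_j$. Fix $\ep\in(0,\frac17)$ such that
$\ep<\|\theta\|$ for every rotation block $R(2\pi\theta)$ of every $y_j$.

\medskip
{\bf Definition 4.1.} {\it A {\bf jump} is a tuple $(T,m_1,\dots,m_q)\in\N^{q+1}$ with
$T\ge6$ such that, for each $j$ and each rotation block $R(2\pi\theta)$ of $y_j$,}
\begin{equation} K\,|\,m_j,\qquad |m_j\hat i(y_j)-2T|<\ep,\qquad \|m_j\theta\|<\ep.
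\label{jump}\end{equation}

Jumps exist with $T$ arbitrarily large, however small $\ep$ is. Indeed, given
$\delta>0$, Dirichlet's approximation theorem provides arbitrarily large $T$ for which
all the numbers $2T/(K\hat i(y_j))$ and $2T\theta/\hat i(y_j)$ are within $\delta$ of
integers. Let $m_j$ be the multiple of $K$ nearest to $2T/\hat i(y_j)$. The two errors
in (\ref{jump}) are then at most $K\hat i(y_j)\delta$ and $(K+1)\delta$.

The next lemma is the form of the common index jump theorem of \cite{LoZ} that we need.

\medskip
{\bf Lemma 4.2.} {\it Let $(T,m_1,\dots,m_q)$ be a jump, and put $y=y_j$, $m=m_j$.

(i) $i^-(y^l)\ge2T$ for $l>m$, and $i^+(y^l)\le2T-12$ for $l<m-1$.

(ii) $\nu(y^m)=\nu(y^K)$ and $2T-8\le i^-(y^m)\le i^+(y^m)\le2T-2$. The last
inequality is strict if $y$ has a hyperbolic block.

(iii) $\nu(y^{m-1})=\nu(y)$ and
\[ i^+(y^{m-1})\le2T-10-i(y)+p(y)\le2T-8. \]
If $\nu(y)=1$, then $i^+(y^{m-1})=2T-10-i(y)$.

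(iv) If $(T',m_1',\dots,m_q')$ is another jump and $m'=m_j'$, then}
\[ \bigl|(i^+(y^m)-2T)-(i^+(y^{m'})-2T')\bigr|\le2r(y). \]

{\bf Proof.} For a unipotent block $B$, the numbers $e_B^\pm=e_B^\pm(l)$ do not depend
on $l$. For any other block, the choice of $K$ shows that none of $B$, $B^{m-1}$,
$B^{m+1}$ has the eigenvalue $1$, and we have
\[ |e_B^\pm(m+1)-e_B^-(1)|<2\ep,\qquad |e_B^\pm(m-1)+e_B^-(1)|<2\ep. \]
Indeed, all these terms vanish unless $B=R(2\pi\theta)$. In that case
$m\theta\equiv\eta\pmod1$ with $|\eta|<\ep<\|\theta\|$, so that
$\{(m+1)\theta\}=\theta+\eta$ and $\{(m-1)\theta\}=1-\theta+\eta$.

There are at most three blocks. So by (\ref{iter}) and (\ref{jump}), the identities
\begin{align}
i^-(y^{m+1})&=2T+i(y),\label{above}\\
i^\pm(y^{m-1})&=2T-10-i(y)+\sum_{B\text{ unipotent}}(e_B^\pm+e_B^-)\label{below}
\end{align}
hold up to an error smaller than $7\ep<1$. Both sides are integers, so they hold
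exactly.

Since $e_B^-\le0$ for unipotent $B$, (\ref{below}) gives $i^-(y^{m-1})\le2T-10$.
Together with (\ref{above}) and (\ref{mono}), this proves (i).

Only unipotent blocks contribute to $\nu(y)-1$ and to $\nu(y^{m-1})-1$, so these
numbers agree. For $B=N_1(1,b)$ we have $e_B^++e_B^-=-b$. Thus (\ref{below}) gives the
first inequality in (iii). It also gives the last assertion, since there is no
unipotent block when $\nu(y)=1$. The second inequality is clear if $p(y)\le2$. If
$p(y)=3$, it holds because $i(y)$ is odd by (\ref{parity}).

The inequalities in (ii) follow from (\ref{bound}), (\ref{jump}) and integrality.
Finally, let $l$ run over the multiples of $K$. For an irrational rotation,
$e_B^-(l)=e_B^+(l)\in(-1,1)$. For every other block, $e_B^\pm(l)$ is independent of
$l$. Hence $\nu(y^m)=\nu(y^K)$, and the integer on the left of (iv) is smaller than
$2r(y)+2\ep$. This proves (ii) and (iv). \hb

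\medskip
{\bf Lemma 4.3.} {\it The ratio $\rho_k=\tau(z_k)/\hat i(z_k)$ is constant for large
$k$.}
\medskip

{\bf Proof.} Since $i^-(z_k)\le2k\le i^+(z_k)$, (\ref{bound}) gives
$2k+2\le\hat i(z_k)\le2k+8$. The periods increase, so
\[ \frac{\rho_{k+1}}{\rho_k}>\frac{\hat i(z_k)}{\hat i(z_{k+1})}\ge\frac{2k+2}{2k+10}, \]
and the right side tends to $1$. But $\rho_k$ takes its values among the finitely many
positive numbers $\tau_j/\hat i(y_j)$. Hence it is eventually non-decreasing, and so
eventually constant. \hb

\medskip
{\bf Proposition 4.4.} {\it Suppose that $q\le3$. Then $q=3$, and after renumbering the
$y_j$ there are jumps $(T,m_1,m_2,m_3)$ and $(T',m_1',m_2',m_3')$ with}
\begin{equation}
\begin{aligned}
(z_{T-3},\,z_{T-2},\,z_{T-1})&=(y_3^{m_3},\,y_2^{m_2},\,y_1^{m_1}),\\
(z_{T'-3},\,z_{T'-2},\,z_{T'-1})&=(y_1^{m_1'},\,y_2^{m_2'},\,y_3^{m_3'}).
\end{aligned}\label{reverse}
\end{equation}

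{\bf Proof.} Consider any jump. By Lemma 4.2(i), (iii) and Proposition 2.1(ii), only
the orbits $y_j^{m_j}$ can have a nonzero critical module in degree $2T-6$, $2T-4$ or
$2T-2$. The $z_k$ are pairwise distinct. Hence $q=3$, and $z_{T-3},z_{T-2},z_{T-1}$ are
the three orbits $y_j^{m_j}$, listed by increasing period.

Taking $T$ large and applying Lemma 4.3, we see that $\tau_j/\hat i(y_j)$ does not
depend on $j$. Listing by period is therefore the same as listing by mean index.

Now fix one jump, and number the orbits so that the first line of (\ref{reverse})
holds. Then
\[ m_3\hat i(y_3)<m_2\hat i(y_2)<m_1\hat i(y_1). \]
Choose $(S,n_1,n_2,n_3)$ satisfying (\ref{jump}) with $\delta$ in place of $\ep$, and
put
\[ T'=S-T,\qquad m_j'=n_j-m_j. \]
The inequalities in (\ref{jump}) are strict, so this is a jump when $\delta$ is small
and $S$ is large. Moreover $m_j'\hat i(y_j)$ is within $\delta$ of
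$2S-m_j\hat i(y_j)$. For small $\delta$ the three mean indices thus occur in the
opposite order. This is the second line of (\ref{reverse}). \hb

\section{Proof of the main theorem}

Assume that $q\le3$, and fix the numbering and the two jumps of Proposition 4.4. Note
that (\ref{reverse}) is preserved if we exchange the two jumps and, at the same time,
the labels $1$ and $3$.

\medskip
{\bf Lemma 5.1.} {\it For $j=1,3$, the orbit $y_j$ is a peak and $p(y_j)\le1$.}
\medskip

{\bf Proof.} By symmetry it suffices to treat $y_1$. Since $y_1^{m_1}=z_{T-1}$, we have
$C_{2T-2}(y_1^{m_1})\ne0$. By Lemma 4.2(ii), it follows that $i^+(y_1^{m_1})=2T-2$ and
that $y_1$ has no hyperbolic block. In particular $y_1^{m_1}$ is a peak.

By Lemma 4.2(ii) and Lemma 2.5(i), $y_1^K$ is a peak, and then so is $y_1^{m_1'}$. The
latter is $z_{T'-3}$, so $i^+(y_1^{m_1'})=2T'-6$. Lemma 4.2(iv) now gives $r(y_1)\ge2$.
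Thus the blocks of $y_1$ are two irrational rotations and one further $2\times2$ block
$B$. In particular $p(y_1)\le1$.

If $B$ is unipotent, then $\nu(y_1^{m_1})=\nu(y_1)$, and $y_1$ is a peak by Lemma
2.5(ii). Otherwise $\nu(y_1)=1$ and $p(y_1)=0$. Then $i(y_1)$ is even by
(\ref{parity}), and $y_1$ is a peak by Proposition 2.1(iii). \hb

\medskip
{\bf Lemma 5.2.} {\it We have $z_{T-4}=y_2^{m_2-1}$. The orbit $y_2$ is a peak and
$\nu(y_2)\ge3$.}
\medskip

{\bf Proof.} Write $z_{T-4}=y_j^l$, so that $C_{2T-8}(y_j^l)\ne0$. Lemma 4.2(i) gives
$l\in\{m_j-1,m_j\}$. The orbit $y_j^{m_j}$ is already one of
$z_{T-3},z_{T-2},z_{T-1}$, so $l=m_j-1$. By Lemma 4.2(iii),
\[ 2T-8\le i^+(y_j^{m_j-1})\le2T-10-i(y_j)+p(y_j)\le2T-8. \]
Hence $y_j^{m_j-1}$ is a peak and $p(y_j)\ge2$. Lemma 5.1 forces $j=2$, and
$\nu(y_2)\ge1+p(y_2)\ge3$. Finally $m_2-1$ is odd and $\nu(y_2^{m_2-1})=\nu(y_2)$, so
$y_2$ is a peak by Lemma 2.5(i). \hb

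\medskip
{\bf Proof of Theorem 1.1.} The orbit $z_0$ has the least period, so it is prime. By
Lemmas 5.1 and 5.2 it is a peak. Since $C_0(z_0)\ne0$, we get $i^+(z_0)=0$, that is,
$i(z_0)=0$ and $\nu(z_0)=1$. In particular $z_0\ne y_2$. By the symmetry of
(\ref{reverse}), we may assume that the labels were chosen from the start so that
$z_0=y_1$. Then $\tau_1\le\tau_2$, and Lemma 4.2(iii) gives
\begin{equation} i^+(y_1^{m_1-1})=2T-10.\label{low}\end{equation}

By Lemma 4.2(i) and (ii), only the three orbits $y_j^{m_j-1}$ can have a nonzero
critical module in degree $2T-11$ or $2T-9$. Each $y_j$ is a peak, so each
$y_j^{m_j-1}$ is a peak by Lemma 4.2(iii) and Lemma 2.5(i). Peaks contribute nothing in
odd degrees. Therefore $M_{2T-11}=M_{2T-9}=0$, and (\ref{gap}) gives $M_{2T-10}=1$.

By (\ref{low}), the peak $y_1^{m_1-1}$ contributes to $M_{2T-10}$. So does $z_{T-5}$.
Hence $z_{T-5}=y_1^{m_1-1}$. By (\ref{reverse}) and (\ref{carrier}) we have
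$m_1\tau_1>m_2\tau_2$. Combining this with $\tau_1\le\tau_2$ and Lemma 5.2, we obtain
\[ \tau(z_{T-5})=m_1\tau_1-\tau_1>m_2\tau_2-\tau_2=\tau(z_{T-4}). \]
This contradicts (\ref{carrier}). Therefore ${}^\#\cT(\Sg)\ge4$. \hb

\end{document}
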